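\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\centerline{\Large\bf A direct proof that complete reducibility implies regularity}

\vspace{0.8cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\medskip

A short proof is given of the theorem of Dong and Yu that a vertex
operator algebra is regular when all its $\Z$-graded weak modules are
completely reducible. The proof uses only the Jacobi identity and the
contragredient module. The algebra need not be simple or of CFT type.

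\section{Introduction}

Regularity of a vertex operator algebra $V$ \cite{DLM} combines two
requirements: weak modules are completely reducible, and the irreducible
ones are ordinary. Dong and Yu \cite[Theorem 4.5]{DY} discovered that the
first requirement forces the second, and that it is enough to impose it
on $\Z$-graded weak modules. This paper gives a direct proof of their
theorem.

The proof in \cite{DY} has three stages. First, the universal enveloping
algebra of $V$ and Schur's lemma in countable dimension are used to
diagonalize $L(0)$. Next, an argument of Li \cite{L} gives
$C_2$-cofiniteness. Finally one quotes the theorem of Abe, Buhl and Dong
\cite{ABD} that a rational $C_2$-cofinite vertex operator algebra of CFT
type is regular. Much of the work lies in this last theorem, which rests
on the PBW type spanning sets of \cite{GN}, \cite{B} and on Zhu's algebra
\cite{Z}.

Han and Shen \cite{HS} have recently treated these questions for twisted
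modules. They replace the enveloping algebra by a Laurent polynomial
construction, and their results together with \cite{L} yield the theorem
for arbitrary $V$. That route still goes through Schur's lemma, the
passage from $C_2$-cofiniteness to $C_n$-cofiniteness, and a PBW type
spanning theorem extending one of Miyamoto \cite{M}. In another direction,
Dong, Gao, Ren and Zhu \cite{DGRZ} deduce regularity from rationality
alone, by a much longer argument, when $V$ is simple, of CFT type and
finitely strongly generated.

Our main idea is to replace $C_2(V)$ by subspaces of $V$ that depend on a
given vector $w$ of a weak module. Call a graded subspace $K$ of $V$
absorbing if, for each $u\in V$, it contains $u_rV$ for all sufficiently
negative $r$. Complete reducibility provides a projection onto the
contragredient module, and this alone shows that every absorbing subspace
has finite codimension. We then choose $K$ according to which modes kill
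$w$. With this choice, induction on weight shows that the module generated
by $w$ is bounded below and finite dimensional in each degree. No
monomials have to be reordered. Schur's lemma, enveloping algebras, Zhu's
algebra and the theorem of \cite{ABD} are not used.

Several ingredients are due to others. The weak module inside $V^*$, and
the use of annihilators in it to prove cofiniteness, come from \cite{L}.
Lemma \ref{cover} is from \cite{HS}, and Lemma \ref{assoc} is standard.
We include their short proofs. The induction on weight is modeled on the
usual proof that $C_2$-cofiniteness makes Zhu's algebras finite
dimensional (see \cite[Theorem 2.5]{M}, and compare
\cite[Lemma 4.2]{ABD}). What we add is the choice of subspaces in
Proposition \ref{ordinary} and the projection argument in Proposition
\ref{cofinite}.

Section 2 fixes notation and recalls the dual of $V$. In Section 3 we show
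that irreducible weak modules are ordinary once all absorbing subspaces
have finite codimension. Section 4 derives this condition from complete
reducibility and concludes the proof.

\section{Preliminary}

Let $(V,Y,\mathbf{1},\omega)$ be any vertex operator algebra over $\C$.
Thus $V=\bigoplus_{n\in\Z}V_n$, and each
$V_{\le p}=\bigoplus_{n\le p}V_n$ is finite dimensional.

\begin{definition}
A \emph{weak $V$-module} is a vector space $W$ with operators $v_n$
$(v\in V,\ n\in\Z)$, linear in $v$, such that
$\mathbf{1}_n=\delta_{n,-1}$, $v_nw=0$ for $n\gg0$, and
\begin{equation}\label{jacobi}
\sum_{i\ge0}\binom{m}{i}(u_{r+i}v)_{m+n-i}w
=\sum_{j\ge0}(-1)^j\binom{r}{j}
\bigl(u_{r+m-j}v_{n+j}w-(-1)^rv_{r+n-j}u_{m+j}w\bigr)
\end{equation}
for all $u,v\in V$, $w\in W$ and $m,n,r\in\Z$.
\end{definition}

For homogeneous $v$ and $d\in\Z$ put
\[
o_d(v)=v_{\wt v-1-d},
\]
and extend linearly in $v$. We call $d$ the \emph{degree} of this mode.
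For homogeneous $u$ and $v$, all terms of \eqref{jacobi} have the same
total degree. On any weak module $o_0(\mathbf{1})$ is the identity,
$o_0(\omega)=L(0)$ and $[L(0),o_d(v)]=d\,o_d(v)$.

\begin{definition}
A weak module $W$ is \emph{$\Z$-graded} if $W=\bigoplus_{n\in\Z}W(n)$
with $o_d(v)W(n)\subset W(n+d)$ for all $v,d,n$, and \emph{admissible} if
moreover $W(n)=0$ for $n<0$. It is \emph{ordinary} if it is the direct
sum of finite dimensional $L(0)$-eigenspaces $W_\lambda$ and, for each
$\lambda\in\C$, $W_{\lambda+n}=0$ for all integers $n\ll0$.
\end{definition}

As in \cite{DY}, a weak module, graded or not, is \emph{completely
reducible} if it is a direct sum of irreducible weak modules. Then its
quotients are completely reducible and its submodules are direct summands.

\begin{definition}
$V$ is \emph{regular} if every weak module is completely reducible and
every irreducible weak module is ordinary. It is \emph{rational} if every
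admissible module is a direct sum of irreducible graded submodules. It is
\emph{$C_2$-cofinite} if the span $C_2(V)$ of all $u_{-2}v$ has finite
codimension in $V$.
\end{definition}

The one theorem we quote is \cite[Theorem 5.2.1]{FHL}: the space
$V'=\bigoplus_nV_n^*$ is an ordinary module, with $L(0)=n$ on $V_n^*$,
under the action
\begin{equation}\label{dual}
\langle v_nf,x\rangle=(-1)^h\sum_{i\ge0}\frac{1}{i!}
\bigl\langle f,(L(1)^iv)_{2h-n-i-2}\,x\bigr\rangle
\qquad(v\in V_h,\ x\in V).
\end{equation}
Here $L(1)^iv=0$ for large $i$. The same formula defines $v_nf$ for every
$f=(f_k)$ in $V^*=\prod_kV_k^*$, and $(o_d(v)f)_{k+d}=o_d(v)f_k$.

\begin{lemma}[{\cite[Proposition 2.8]{L}}]\label{D}
The space
\[
D=\{f\in V^*\mid \text{for each $v\in V$, $v_nf=0$ for $n\gg0$}\}
\]
is a weak module containing $V'$ as a submodule.
\end{lemma}

\begin{proof}
The commutator formula, which is \eqref{jacobi} with $r=0$, has finitely
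many terms, so it passes from $V'$ to $V^*$ componentwise. For $f\in D$
it gives $u_mv_nf=0$ for $m\gg0$, so $D$ is stable under all modes. For
$f\in D$ and homogeneous $u,v$, the sums in \eqref{jacobi} are finite,
and each component of that identity is the same identity for one
$f_k\in V'$. The vacuum axiom also holds componentwise.
\end{proof}

\section{Absorbing subspaces}

In this section $w$ is a vector in a weak module $W$, and we study the
subspaces $o_d(V)w$. We begin with weak associativity and a well known
consequence of it (cf.\ \cite[Section 4.5]{LL}).

\begin{lemma}\label{assoc}
(1) Let $u,v\in V$ be homogeneous, and suppose that $u_kw=0$ for all
$k\ge m$. For $r,d\in\Z$ and $s=\wt u-r-1-m$ we have
\begin{equation}\label{weak}
\sum_{i\ge0}\binom{m}{i}o_d(u_{r+i}v)w
=\sum_{j\ge0}(-1)^j\binom{r}{j}o_{s+j}(u)\,o_{d-s-j}(v)w.
\end{equation}

(2) $o_s(u)\,o_{d-s}(v)w\in o_d(V)w$ for all $u,v\in V$ and $s,d\in\Z$.
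\end{lemma}

\begin{proof}
For (1), take $n=\wt v-1-d+s$ in \eqref{jacobi} and use $u_{m+j}w=0$.
For (2), fix homogeneous $u,v$ and integers $m,d$ as in (1). As $r$
varies, $s$ takes every integer value. The vector in question is zero for
$s\gg0$, and it is the term $j=0$ on the right of \eqref{weak}. So (2)
follows by descending induction on $s$.
\end{proof}

\begin{definition}
A graded subspace $K$ of $V$ is \emph{absorbing} if for every $u\in V$ we
have $u_rV\subset K$ for all $r\ll0$.
\end{definition}

The bound on $r$ may depend on $u$ in any way, and this freedom is what
the next proof exploits. The subspace $C_2(V)$ is absorbing, because
$(L(-1)u)_r=-ru_{r-1}$.

\begin{proposition}\label{ordinary}
Assume that every absorbing subspace of $V$ has finite codimension.

(1) For any vector $w$ in a weak module, $o_d(V)w$ is zero for $d\ll0$
and finite dimensional for all $d$.

(2) Every irreducible weak module is ordinary.
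\end{proposition}

\begin{proof}
(1) For $s\in\Z$ let $K^s$ be the span of all $u_rv$, with $u,v$
homogeneous, such that
\[
\wt u-r-1>0\qquad\text{and}\qquad
u_kw=0\ \text{ for all }k\ge\wt u-r-1-s.
\]
These conditions do not involve $v$, and for given $u$ they hold when
$r\ll0$. Thus $K^s$ is absorbing, and there is an integer $p(s)$ with
$V_n\subset K^s$ for all $n>p(s)$.

Let $u_rv$ be one of these spanning vectors, of weight $n$, and apply
\eqref{weak} with $m=\wt u-r-1-s$. The term $i=0$ on the left is
$o_d(u_rv)w$. The vectors $u_{r+i}v$ with $i\ge1$ have weight less than
$n$, and so does $v$, since $n-\wt v=\wt u-r-1>0$. Hence for all
$d\in\Z$ and $n>p(s)$,
\begin{equation}\label{reduce}
o_d(V_n)w\ \subset\ o_d(V_{\le n-1})w
+\sum_{j\ge0}o_{s+j}(V)\,o_{d-s-j}(V_{\le n-1})w,
\end{equation}
where products denote linear spans. We use this inclusion twice.

First take $s=0$. As $V_{\le p(0)}$ is finite dimensional, there is
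$b\in\Z$ such that $o_d(V_{\le p(0)})w=0$ for all $d<b$. If $n>p(0)$ and
$o_d(V_{\le n-1})w=0$ for all $d<b$, then \eqref{reduce} gives
$o_d(V_n)w=0$ for all $d<b$. By induction, $o_d(V)w=0$ for all $d<b$.

Now fix any $d$ and take $s=d-b+1$. Then $d-s-j<b$ for all $j\ge0$, so
the sum over $j$ in \eqref{reduce} vanishes. Induction on $n$ gives
$o_d(V)w=o_d(V_{\le p(s)})w$, which is finite dimensional.

(2) Let $W$ be irreducible and $0\ne w\in W$. The space $o_0(V)w$
contains $w$, is finite dimensional by (1), and is $L(0)$-stable by Lemma
\ref{assoc}(2). So it contains an eigenvector $w'$ of $L(0)$, say with
eigenvalue $\lambda$. By Lemma \ref{assoc}(2), $\sum_do_d(V)w'$ is a
nonzero submodule, hence equals $W$. Since $L(0)$ acts on $o_d(V)w'$ as
$\lambda+d$, these subspaces are the eigenspaces of $L(0)$ on $W$. Now
(1), applied to $w'$, shows that $W$ is ordinary.
\end{proof}

\section{Main Theorem}

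It remains to obtain the hypothesis of Proposition \ref{ordinary} from
complete reducibility. We first remove the grading.

\begin{lemma}[{\cite[Lemma 6.3]{HS}}]\label{cover}
Each weak module $W$ is a homomorphic image of a $\Z$-graded weak module.
\end{lemma}

\begin{proof}
Grade $W\otimes\C[t,t^{-1}]$ by the powers of $t$, and let $o_d(v)$ act
as $o_d(v)\otimes t^d$. The truncation and vacuum axioms are inherited
from $W$. So is \eqref{jacobi}, since for homogeneous $u,v$ all its terms
acquire the same power of $t$. Setting $t=1$ gives a homomorphism onto
$W$.
\end{proof}

\begin{proposition}\label{cofinite}
If $V'$ is a direct summand of the weak module $D$, then every absorbing
subspace $K$ of $V$ has finite codimension.
\end{proposition}

\begin{proof}
Since $K$ is graded, its annihilator in $V^*$ is the full product
\[
K^\perp=\prod_n\bigl(V_n/(K\cap V_n)\bigr)^*.
\]
Since $K$ is absorbing, \eqref{dual} shows that $K^\perp\subset D$, as
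observed in \cite[Corollary 2.6]{L}.

Let $\pi:D\to V'$ be a module map that is the identity on $V'$, and let
$f\in K^\perp$ and $n\in\Z$. Define $g\in K^\perp$ by $g_n=0$ and
$g_k=f_k/(k-n)$ for $k\ne n$. Then $f-f_n=(L(0)-n)g$, and applying $\pi$
gives
\[
\pi(f)-f_n=(L(0)-n)\pi(g).
\]
The right side has zero component in $V_n^*$, so $\pi(f)_n=f_n$. This
holds for every $n$, whence $f=\pi(f)\in V'$. Thus every element of the
product $K^\perp$ has finite support, and $K$ contains all but finitely
many $V_n$.
\end{proof}

The theorem of Dong and Yu now follows.

\begin{theorem}\label{main}
Let $V$ be a vertex operator algebra all of whose $\Z$-graded weak
modules are completely reducible. Then $V$ is regular.
\end{theorem}

\begin{proof}
By Lemma \ref{cover}, every weak module is completely reducible. In
particular $V'$ is a direct summand of $D$. By Propositions
\ref{cofinite} and \ref{ordinary}, every irreducible weak module is
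ordinary.
\end{proof}

Rationality and $C_2$-cofiniteness played no part in the proof. We
recover them as consequences.

\begin{corollary}
The following conditions on a vertex operator algebra $V$ are equivalent:

1) all weak modules are completely reducible,

2) all $\Z$-graded weak modules are completely reducible,

3) $V$ is regular.

\noindent When they hold, $V$ is rational and $C_2$-cofinite.
\end{corollary}

\begin{proof}
The implications $3)\Rightarrow1)\Rightarrow2)$ hold by definition, and
$2)\Rightarrow3)$ is Theorem \ref{main}. Assume these conditions.
Proposition \ref{cofinite} with $K=C_2(V)$ gives $C_2$-cofiniteness.

Let $W$ be an admissible module. Then $L(0)$ is diagonalizable on $W$ and
preserves each $W(n)$, so $W$ is spanned by homogeneous eigenvectors.
Such a vector $w$ generates a graded submodule $\bigoplus_do_d(V)w$ whose
homogeneous subspaces are its $L(0)$-eigenspaces. The irreducible
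summands of this submodule are therefore graded. So $W$ is a sum, and
hence a direct sum, of irreducible graded submodules.
\end{proof}

\begin{thebibliography}{DGRZ}

\bibitem[ABD]{ABD} T. Abe, G. Buhl and C. Dong, Rationality, regularity,
and $C_2$-cofiniteness, \emph{Trans. Amer. Math. Soc.} \textbf{356}
(2004), 3391--3402; arXiv:math/0204021.

\bibitem[B]{B} G. Buhl, A spanning set for VOA modules, \emph{J. Algebra}
\textbf{254} (2002), 125--151.

\bibitem[DGRZ]{DGRZ} C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra
and $C_2$-cofiniteness of vertex operator algebras, arXiv:2612.50767.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Regularity of rational
vertex operator algebras, \emph{Adv. Math.} \textbf{132} (1997),
148--166.

\bibitem[DY]{DY} C. Dong and N. Yu, $\Z$-graded weak modules and
regularity, \emph{Comm. Math. Phys.} \textbf{316} (2012), 269--277;
arXiv:1104.2369.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
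approaches to vertex operator algebras and modules, \emph{Mem. Amer.
Math. Soc.} \textbf{104} (1993), no. 494.

\bibitem[GN]{GN} M. Gaberdiel and A. Neitzke, Rationality,
quasirationality and finite $W$-algebras, \emph{Comm. Math. Phys.}
\textbf{238} (2003), 305--331.

\bibitem[HS]{HS} J. Han and Y. Shen, Twisted regularity and cofiniteness
for vertex operator algebras, arXiv:2612.38418.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex
Operator Algebras and Their Representations}, Progress in Math.
\textbf{227}, Birkh\"auser, Boston, 2004.

\bibitem[L]{L} H. Li, Some finiteness properties of regular vertex
operator algebras, \emph{J. Algebra} \textbf{212} (1999), 495--514;
arXiv:math/9807077.

\bibitem[M]{M} M. Miyamoto, Modular invariance of vertex operator
algebras satisfying $C_2$-cofiniteness, \emph{Duke Math. J.} \textbf{122}
(2004), 51--91; arXiv:math/0209101.

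\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex
operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996),
237--302.

\end{thebibliography}

\end{document}
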